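\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\epsilon}
\def\reals{{\mathbb R}}

\title{A Short Proof of the Efficient Regularity Lemma\\ for Semi-Algebraic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubin showed that every finite set $P\subset\reals^d$ has an equitable partition into $O(1/\eps^{d+1+\delta})$ parts such that, in every $k$-uniform semi-algebraic hypergraph of bounded complexity on $P$, all but an $\eps$-fraction of the $k$-tuples of parts are homogeneous. Tidor and Yu removed the $\delta$. In both proofs, most of the work goes into the points that lie on the zero set of a partitioning polynomial.

We show that this work can be avoided. Once its defining polynomials are shifted by a small constant, a semi-algebraic relation on a finite set survives every small motion of the points, so general position can be assumed. This yields a short proof of the bound $O(1/\eps^{d+1})$, which uses only one Guth--Katz partition and Warren's bound on the number of cells.

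A brief additional argument reduces the number of parts to $O(1/\eps^d)$, which matches the lower bound of Tidor and Yu and was previously attained, for $d\geq 2$, only by partitions that are not equitable. We also recover Rubin's $O(n\log(1/\eps))$-time construction.
\end{abstract}

\section{Introduction}

\subsection{Semi-algebraic hypergraphs}

Incidence, intersection and orientation are examples of geometric relations that are decided by the signs of a few polynomials in the coordinates. Let $\Psi_{d,k,\Delta,s}$ be the family of all relations $\psi:\reals^{d\times k}\rightarrow\{0,1\}$ of the form
$$
\psi(x_1,\ldots,x_k)=\phi\bigl(f_1(x_1,\ldots,x_k)\leq 0,\ \ldots,\ f_s(x_1,\ldots,x_k)\leq 0\bigr),
$$
where $x_1,\ldots,x_k\in\reals^d$, the $f_i$ are real polynomials of degree at most $\Delta$, and $\phi$ is a Boolean function. Such a relation defines a {\it semi-algebraic hypergraph} on any finite set $P\subset\reals^d$. Throughout, $d,k,\Delta,s$ are positive integers; the case $\Delta=0$ is included in $\Delta=1$.

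\medskip
\noindent{\bf Definition.} A tuple $(U_1,\ldots,U_k)$ of subsets of $P$ is {\it $\psi$-homogeneous} if $\psi$ is constant on $U_1\times\cdots\times U_k$. A partition $P=U_1\uplus\cdots\uplus U_K$ is {\it equitable} if the sizes of its parts differ by at most one. It is {\it $(\eps,\Psi)$-regular} if it is equitable and, for every $\psi\in\Psi$, at most $\eps K^k$ of the $K^k$ tuples $(U_{i_1},\ldots,U_{i_k})$ are not $\psi$-homogeneous.\footnote{In \cite{Rubin}, the fraction is taken among the tuples of distinct parts. If there are such tuples, then there are at least $(K/k)^k$ of them. Hence our results imply the same statements in that convention, after replacing $\eps$ with $\eps/k^k$.}

\subsection{Regularity theorems for semi-algebraic hypergraphs}

Following the work of Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS} on graphs, Fox, Gromov, Lafforgue, Naor and Pach \cite{FGLNP} proved that each $\psi\in\Psi_{d,k,\Delta,s}$ admits an $(\eps,\{\psi\})$-regular partition whose size is bounded independently of $|P|$. Fox, Pach and Suk \cite{FPS} made the bound polynomial in $1/\eps$, with an exponent that depends on the complexity of $\psi$. Rubin obtained an exponent that essentially depends only on $d$, and a single partition that serves all the relations.

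\begin{theorem}[{Rubin \cite[Theorem 1.3]{Rubin}}]\label{Thm:Rubin}
For all $d,k,\Delta,s$ and $\delta>0$ there is a constant $c$ such that, for every $0<\eps\leq 1$, every finite $P\subset\reals^d$ has an $(\eps,\Psi_{d,k,\Delta,s})$-regular partition into at most $c/\eps^{d+1+\delta}$ parts.
\end{theorem}

Independently, Tidor and Yu \cite{TY} obtained $O((s\Delta)^d/\eps^{d+1})$ parts in the $k$-partite setting. They also showed that if the parts may have unequal sizes (and the tuples are weighted accordingly), then $O((s\Delta/\eps)^d)$ parts suffice, and that this order is the best possible. For $d=1$ they attained the latter bound with equitable partitions.

Both papers start from the polynomial partition of Guth and Katz \cite{GK}, which gives no control over the points on its zero set. Rubin handles these points by projecting monotone patches to lower dimensions, and analyzes the resulting hierarchy with an amortized weight function and quantifier elimination. Tidor and Yu build a multilevel partition out of Walsh's polynomial method over varieties \cite{Walsh}. Rubin also gives a much easier argument \cite[Section 3]{Rubin}, but only for {\it sharp} relations, whose values on $P$ are unaffected by small perturbations. This excludes, for example, the usual descriptions of incidences and unit distances.

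\subsection{Main results}

Our main contribution is a short proof of Theorem \ref{Thm:Rubin}, in the stronger form due to Tidor and Yu.

\begin{theorem}\label{Thm:Main}
For all $d,k$ there is a constant $c=c(d,k)$ such that, for all $\Delta,s$ and $0<\eps\leq 1$, every finite $P\subset\reals^d$ has an $(\eps,\Psi_{d,k,\Delta,s})$-regular partition into at most $c(s\Delta)^d/\eps^{d+1}$ parts.
\end{theorem}

One more step shows that equitability costs only a constant factor. To our knowledge, the following bound is new for $d\geq 2$.

\begin{theorem}\label{Thm:Optimal}
For all $d,k$ there is a constant $c=c(d,k)$ with the following property. Every finite $P\subset\reals^d$ has, for each integer $1\leq K\leq |P|$, an equitable partition into $K$ parts such that, for all $\Delta,s$ and all $\psi\in\Psi_{d,k,\Delta,s}$, at most $cs\Delta K^{k-1/d}$ tuples of parts are not $\psi$-homogeneous. In particular, $P$ has an $(\eps,\Psi_{d,k,\Delta,s})$-regular partition into at most $\lceil(cs\Delta/\eps)^d\rceil$ parts.
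\end{theorem}

\noindent{\bf Algorithmic aspects.} The same approach gives the constructive form of Rubin's theorem \cite[Theorem 1.5]{Rubin}. We work in the real RAM model.

\begin{theorem}\label{Thm:Construct}
Fix $d,k,\Delta,s$ and $\delta>0$. Given an $n$-point set $P\subset\reals^d$ and $0<\eps\leq 1/2$, an $(\eps,\Psi_{d,k,\Delta,s})$-regular partition into $K=O(1/\eps^{d+1+\delta})$ parts can be constructed in expected time $O(n\log(1/\eps))$. Afterwards, given a description of any $\psi\in\Psi_{d,k,\Delta,s}$, one can list in time $O(1/\eps^{(d+1)k-1+\delta})$ at most $\eps K^k$ tuples of parts, among which are all those that are not $\psi$-homogeneous.
\end{theorem}

\subsection{Proof overview}

The main observation is that {\it on a finite set, every relation has a sharp description of the same complexity}. Indeed, the conditions $f\leq 0$ and $f-\eta\leq 0$ select the same tuples of $P^k$ when $\eta>0$ is small, and $f-\eta$ vanishes at none of these tuples. For example, a line is replaced with a thin strip. We can therefore move $P$ into general position, where the zero set of the partitioning polynomial contains few points.

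It remains to count the products of cells that are crossed by a hypersurface. The earlier proofs use the estimates of Barone and Basu \cite{BB} for this. We instead replace the hypersurface with many nearby level sets, so that each crossed cell breaks into many cells, and apply Warren's bound to the total.

\medskip
\noindent{\bf Earlier ideas that we use.} Counting cells in the product space, for points in general position, is due to Bukh and Vasileuski \cite{BV}, who treated orientations. It underlies both \cite{Rubin} and \cite{TY}, and our Proposition \ref{Prop:Pieces} follows the outline of Rubin's argument for sharp relations. The passage to an equitable partition in Section \ref{Subsec:Equitable} is a variant of the one in \cite{FPS}. Shifting a polynomial by a small constant is a familiar device, used for instance to count cells in \cite{PR,TY}; what we add is that it reduces the general regularity lemma to the sharp one. The bound in Lemma \ref{Lemma:Split} is known \cite{BB}. We have no reference for the proof given here, though it may be folklore.

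\medskip
Section \ref{Sec:Prelim} states the tools, and Section \ref{Sec:Main} proves Theorem \ref{Thm:Main}. A reader interested only in Theorem \ref{Thm:Rubin} can stop there. Sections \ref{Sec:Optimal} and \ref{Sec:Algo}, which are independent of each other, prove Theorems \ref{Thm:Optimal} and \ref{Thm:Construct}.

\section{Preliminaries}\label{Sec:Prelim}

Until Section \ref{Sec:Algo}, implicit constants depend only on $d$ and $k$.

\subsection{Polynomial partitions}

The {\it cells} of a nonzero polynomial $g$ on $\reals^m$ are the connected components of $\reals^m\setminus Z(g)$, where $Z(g)$ is the zero set of $g$. The following two theorems are the only substantial results that Sections \ref{Sec:Main} and \ref{Sec:Optimal} rely on; both are also stated in \cite[Section 2]{BV}.

\begin{theorem}[Warren \cite{Warren}]\label{Thm:Warren}
A nonzero polynomial on $\reals^m$ of degree at most $E$, where $E\geq 1$, has at most $6(2E)^m$ cells.
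\end{theorem}

\begin{theorem}[Guth and Katz \cite{GK}]\label{Thm:GK}
For every $d$ there is $c_d>0$ such that, for every finite $P\subset\reals^d$ and every real $r\geq 1$, some nonzero polynomial of degree at most $D(r):=\lceil c_dr^{1/d}\rceil$ has at most $|P|/r$ points of $P$ in each of its cells.
\end{theorem}

\subsection{General position}

As in \cite{AMS}, a set in $\reals^d$ is in {\it $D$-general position} if every nonzero polynomial of degree at most $D$ vanishes at fewer than $\binom{D+d}{d}$ of its points. It is standard that an arbitrarily small motion achieves this. We record an explicit motion, since the algorithm will need one.

\begin{lemma}\label{Lemma:Generic}
Let $P=\{p_1,\ldots,p_n\}\subset\reals^d$ and $D\geq 1$. Put $v_i:=(i,i^{D+1},\ldots,i^{(D+1)^{d-1}})$. For all sufficiently small $\zeta>0$, the points $p_i+\zeta v_i$ are distinct and in $D$-general position.
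\end{lemma}

\begin{proof}
Distinctness is clear. Choose $N=\binom{D+d}{d}$ of the points, and evaluate at them the $N$ monomials of degree at most $D$. We need the resulting $N\times N$ determinant to be nonzero. It is a polynomial in $\zeta$, whose top coefficient is the same determinant for the points $v_i$. At $v_i$, the monomials become powers of $i$ with distinct exponents. So the top coefficient is nonzero, because a nonzero univariate polynomial with at most $N$ terms has fewer than $N$ positive roots (Descartes' rule of signs). Hence only finitely many values of $\zeta$ are excluded.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

\noindent{\bf Definition.} A polynomial $f$ {\it splits} a set $X$ if $f\leq 0$ at some point of $X$ and $f>0$ at another. It splits a tuple of sets if it splits their Cartesian product.

\medskip
If a tuple is not $\psi$-homogeneous, then it is split by one of the $s$ polynomials that define $\psi$.

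\subsection{Two lemmas}

\begin{lemma}[Moving the points]\label{Lemma:Move}
For every finite $P\subset\reals^d$ and every $k$ there is $\vartheta>0$ with the following property. Move each $p\in P$ to a point $p'$ at distance less than $\vartheta$. Then for every polynomial $f$ on $\reals^{d\times k}$ there is a polynomial $f'$, with $\deg f'\leq\deg f$, such that
$$
f(p_1,\ldots,p_k)\leq 0\iff f'(p'_1,\ldots,p'_k)\leq 0\qquad\text{for all }(p_1,\ldots,p_k)\in P^k.
$$
\end{lemma}

\begin{proof}
First fix $f$, and let $\eta>0$ be smaller than every positive value of $f$ on the finite set $P^k$. Then $f':=f-\eta$ is strictly negative at the tuples of $P^k$ where $f\leq 0$, and strictly positive at the others. By continuity, these signs are preserved by all motions smaller than some $\vartheta_f>0$.

The assertion depends on $f$ only through its degree and the set $\{x\in P^k\mid f(x)\leq 0\}$. There are finitely many such sets. For each of them choose a polynomial $f$ of least degree that defines it, and let $\vartheta$ be the smallest of the corresponding numbers $\vartheta_f$.
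\end{proof}

\begin{lemma}[Few cells are split]\label{Lemma:Split}
Let $G\neq 0$ and $f$ be polynomials on $\reals^m$ of degrees at most $E\geq 1$ and $\Delta\geq 1$, respectively. Then $f$ splits at most $6\cdot 4^m\Delta E^{m-1}$ cells of $G$.
\end{lemma}

\begin{proof}
Suppose that $f$ splits $X>0$ cells; in particular, $f$ is not constant. These cells are connected and finite in number, so there is $\gamma>0$ such that $f$ takes every value in $[0,\gamma]$ on each of them. Put $T:=\lfloor E/\Delta\rfloor$, choose levels $0<\eta_1<\cdots<\eta_T<\gamma$, and consider the nonzero polynomial
$$
H:=G\cdot(f-\eta_1)\cdots(f-\eta_T),
$$
of degree at most $2E$. The levels cut $[0,\gamma]$ into $T+1$ intervals, so each of the $X$ split cells of $G$ contains at least $T+1>E/\Delta$ cells of $H$. Theorem \ref{Thm:Warren} gives $X\cdot E/\Delta\leq 6(4E)^m$.
\end{proof}

\subsection{A partition into small pieces}

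\begin{proposition}\label{Prop:Pieces}
For all $d,k$ there is $C=C(d,k)\geq 1$ with the following property. For every $n$-point set $P\subset\reals^d$ and every real $1\leq r\leq n$, one can partition $P$ into at most $Cr$ nonempty \emph{pieces}, each of size at most $n/r$, so that for every $\Delta\geq 1$, every polynomial on $\reals^{d\times k}$ of degree at most $\Delta$ splits at most $C\Delta r^{k-1/d}$ of the $k$-tuples of pieces.
\end{proposition}

\begin{proof}
Let $D:=D(r)$. By Lemma \ref{Lemma:Move}, it is enough to partition a slightly moved copy of $P$, because $f$ splits a tuple of pieces exactly when $f'$ splits the moved tuple. By Lemma \ref{Lemma:Generic}, we may thus assume that $P$ is in $D$-general position.

Let $g$ be the polynomial of Theorem \ref{Thm:GK}. The pieces are the nonempty intersections of $P$ with the cells of $g$, and the individual points of $P\cap Z(g)$. Each has size at most $n/r$. There are $O(D^d)=O(r)$ pieces of the first kind by Theorem \ref{Thm:Warren}, and $O(D^d)=O(r)$ of the second kind by general position.

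Let $\deg f\leq\Delta$, and consider the tuples in which $\ell$ prescribed positions hold pieces of the first kind and the other positions hold points of $Z(g)$. If $\ell=0$, then no such tuple is split. Otherwise, choose the $k-\ell$ points in one of $O(r^{k-\ell})$ ways and substitute them into $f$. The products of $\ell$ cells of $g$ are precisely the cells of the polynomial $g(x_1)\cdots g(x_\ell)$ on $\reals^{d\times\ell}$, whose degree is at most $\ell D$. By Lemma \ref{Lemma:Split}, only $O(\Delta D^{d\ell-1})=O(\Delta r^{\ell-1/d})$ of them are split. Summing over the $2^k$ choices of positions gives $O(\Delta r^{k-1/d})$ split tuples.
\end{proof}

\subsection{Making the partition equitable}\label{Subsec:Equitable}

Let $n:=|P|$, and put
$$
A:=2^{k+1}C,\qquad r:=(As\Delta/\eps)^d,\qquad K:=\lceil Ar/\eps\rceil=O\bigl((s\Delta)^d/\eps^{d+1}\bigr).
$$
If $n\leq K$, use the partition into singletons. Otherwise, apply Proposition \ref{Prop:Pieces}, list the points of $P$ piece by piece, and cut the list into $K$ consecutive {\it blocks} of size $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$. We claim that the blocks form the required partition. Fix $\psi\in\Psi_{d,k,\Delta,s}$.

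Call a block {\it mixed} if it is not contained in one piece. There are at most $Cr$ mixed blocks, and they occur in at most $kCrK^{k-1}\leq\eps K^k/2$ tuples.

Any other tuple of blocks that is not $\psi$-homogeneous lies inside a tuple of pieces that is split by one of the $s$ polynomials of $\psi$. A piece contains at most $(n/r)/\lfloor n/K\rfloor\leq 2K/r$ blocks, so the number of these tuples is at most
$$
sC\Delta r^{k-1/d}\cdot(2K/r)^k=2^kCs\Delta\, r^{-1/d}K^k=\eps K^k/2.
$$
This proves Theorem \ref{Thm:Main}, and with it Theorem \ref{Thm:Rubin}. $\Box$

\section{Proof of Theorem \ref{Thm:Optimal}}\label{Sec:Optimal}

The extra factor $1/\eps$ above was spent on making the mixed blocks rare. If the pieces are listed in a suitable order, then the mixed blocks do no harm. The order is a spanning path of low crossing number, in the sense of Chazelle and Welzl \cite{CW}. To keep the dependence on $\Delta$, we derive it from Proposition \ref{Prop:Pieces} by repeated halving, much as Kaplan, Matou\v{s}ek and Sharir \cite{KMS} did for hyperplanes.

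\begin{lemma}\label{Lemma:Path}
Any $t$ points in $\reals^d$ can be ordered so that, for every $\Delta\geq 1$, every polynomial $f$ on $\reals^d$ of degree at most $\Delta$ splits $O(\Delta t^{1-1/d})$ pairs of consecutive points.
\end{lemma}

\begin{proof}
For $d=1$ use the increasing order. The closed interval spanned by a split pair contains a root of $f$, so at most $2\Delta$ pairs are split.

Let $d\geq 2$ and $C=C(d,1)$. If $t<2C$, use any order. Otherwise, Proposition \ref{Prop:Pieces} with $k=1$ and $r=t/(2C)$ gives at most $t/2$ pieces, each of size at most $2C$. Choose a representative in each piece and order the representatives recursively. List the pieces in this order, starting each piece with its representative.

Suppose that $f$ splits a consecutive pair $(x,y)$. If $f$ does not split the piece of $x$, then $y$ is the representative of the next piece, and $f$ splits the two consecutive representatives. On the other hand, the split pieces contain at most $2C\cdot C\Delta t^{1-1/d}$ points $x$. So this level of the recursion adds $O(\Delta t^{1-1/d})$ split pairs. As $t$ is at least halved at each level and $d\geq 2$, these terms are dominated by a convergent geometric series.
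\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:Optimal}.} Let $n:=|P|$. Proposition \ref{Prop:Pieces} with $r=K$ gives pieces $V_1,\ldots,V_M$, where $M\leq CK$. Choose $a_j\in V_j$, and number the pieces so that $a_1,\ldots,a_M$ is the order of Lemma \ref{Lemma:Path}. List $P$ piece by piece, and cut the list into blocks $U_1,\ldots,U_K$ of size $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$. The indices of the pieces that meet $U_i$ form an interval $I_i\subseteq[M]:=\{1,\ldots,M\}$. No piece is larger than a block, so each piece meets at most two blocks. Hence each point of the grid $[M]^k$ lies in at most $2^k$ of the boxes $I_{i_1}\times\cdots\times I_{i_k}$.

Let $\deg f\leq\Delta$. For ${\bf j}=(j_1,\ldots,j_k)\in[M]^k$, write $a_{\bf j}:=(a_{j_1},\ldots,a_{j_k})$. Call ${\bf j}$ {\it bad} if
\begin{enumerate}
\item[(i)] $f$ splits $V_{j_1}\times\cdots\times V_{j_k}$, or
\item[(ii)] $f$ splits $\{a_{\bf j},a_{{\bf j}'}\}$ for some ${\bf j}'\in[M]^k$ obtained by increasing one coordinate of ${\bf j}$ by $1$.
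\end{enumerate}
By Proposition \ref{Prop:Pieces}, $O(\Delta K^{k-1/d})$ grid points satisfy (i). The grid has $kM^{k-1}$ axis-parallel lines, and along each of them all but one of the arguments of $f$ are fixed. So, by Lemma \ref{Lemma:Path}, $kM^{k-1}\cdot O(\Delta M^{1-1/d})=O(\Delta K^{k-1/d})$ grid points satisfy (ii).

Suppose that the box $I_{i_1}\times\cdots\times I_{i_k}$ contains no bad point. The box is connected by unit steps, so, as (ii) never occurs in it, the condition $f\leq 0$ has the same truth value at all its points $a_{\bf j}$. As (i) never occurs either, this truth value extends to the corresponding products of pieces, which cover $U_{i_1}\times\cdots\times U_{i_k}$. Thus $f$ does not split this tuple of blocks.

It follows that $f$ splits at most $2^k\cdot O(\Delta K^{k-1/d})$ tuples of blocks. Summing over the $s$ polynomials of $\psi$ proves the first assertion. For the second, take $K=\lceil(cs\Delta/\eps)^d\rceil$, or singletons if $n\leq K$. $\Box$

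\section{Algorithmic aspects}\label{Sec:Algo}

We now prove Theorem \ref{Thm:Construct}. In this section implicit constants may depend on $d,k,\Delta,s$ and $\delta$.

As in \cite{Rubin}, we replace the single polynomial with a tree of polynomials of constant degree, and answer a query by descending through tuples of nodes. For points in general position, the simplest tree of Agarwal, Matou\v{s}ek and Sharir \cite{AMS} suffices. They point out that symbolic perturbation \cite{Yap} extends it to arbitrary point sets, at the price of possible errors on the boundary of the query range. The shift by $\eta$ removes these errors. We first describe the algorithm as if the small numbers $\zeta$ and $\eta$ were known, and then show that they need not be.

\subsection{The partition and the queries}

\noindent{\bf Parameters.} For an integer $r\geq 2$, let $D:=D(r)$ and
$$
b:=\max\left\{r,\ 6(2D)^d,\ \tbinom{D+d}{d}\right\},\qquad B:=6\cdot4^{dk}\Delta(kD)^{dk-1},\qquad\lambda:=B(2/r)^k.
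$$
As $r$ grows, $b=O(r)$ and $\lambda=O(r^{-1/d})$. So we can fix a constant $r$ for which $\lambda\leq 1/2$ and $b\leq\lambda^{-(d+\delta/k)}$. Let $h$ be the least integer with $s2^k\lambda^h\leq\eps/2$, and let $K:=\lceil 6kb^h/\eps\rceil$. Then
$$
h=O(\log(1/\eps)),\qquad\lambda^{-h}=O(1/\eps),\qquad K=O(1/\eps^{d+1+\delta/k}).
$$
If $n\leq K$, we use singletons and answer every query with the empty list. Assume that $n>K$.

\medskip
\noindent{\bf The tree.} The root is the set $P_\zeta$ of the moved points $p_i+\zeta v_i$ of Lemma \ref{Lemma:Generic}, which we identify with $P$ through the indices. At each node $U$ of depth less than $h$, we find a nonzero polynomial $g_U$ of degree at most $D$ with at most $2|U|/r$ points of $U$ in each cell. The children of $U$ are its nonempty intersections with these cells, and the points of $U\cap Z(g_U)$ are discarded. Section \ref{Subsec:Implement} shows how to process a node in expected time $O(|U|)$, so the tree takes expected time $O(nh)$.

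Each node has at most $b$ children and, by general position, discards fewer than $b$ points. Hence there are at most $b^h$ {\it terminal} nodes (those of depth $h$), each of size at most $n(2/r)^h$, and at most $2b^h$ discarded points. List the points terminal node by terminal node, append the discarded points, and cut the list into $K$ blocks as before. These blocks are the output. At most $3b^h$ of them are {\it mixed}, that is, not contained in a terminal node. We store the mixed blocks, and the range of blocks inside each terminal node.

\medskip
\noindent{\bf Queries.} Let $f$ be one of the $s$ polynomials of $\psi$. Let $\eta>0$ be smaller than every positive value of $f$ on $P^k$, and let $\zeta$ be so small that
\begin{equation}\label{Eq:Exact}
f\leq 0\text{ at a tuple of }P^k\iff f-\eta\leq 0\text{ at the corresponding tuple of }P_\zeta^k.
\end{equation}
Mark the $k$-tuple of roots. For each marked tuple $(U_1,\ldots,U_k)$ of nodes of depth less than $h$, mark those tuples of children for which $f-\eta$ splits the product of the $k$ cells that define them. These products are cells of $g_{U_1}(x_1)\cdots g_{U_k}(x_k)$, so by Lemma \ref{Lemma:Split} we mark at most $B$ tuples of children. In all, at most $B^h$ terminal tuples are marked.

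If $f$ splits the original points of a terminal tuple, then by (\ref{Eq:Exact}) the polynomial $f-\eta$ splits the products of cells at all levels above it, and the tuple is marked. We therefore list all tuples of blocks that include a mixed block, and all those inside a terminal tuple marked for one of the $s$ polynomials. This list includes every tuple that is not $\psi$-homogeneous. Even with repetitions, its length is at most
$$
3kb^hK^{k-1}+sB^h\bigl(2K(2/r)^h\bigr)^k\leq\eps K^k/2+s2^k\lambda^hK^k\leq\eps K^k.
$$
In particular, the partition is $(\eps,\Psi_{d,k,\Delta,s})$-regular. The marking performs $O(B^h)$ splitting tests, and $B^h=\lambda^h(r/2)^{hk}\leq\eps K^k$. With constant time per test, a query takes time $O(\eps K^k)=O(1/\eps^{(d+1)k-1+\delta})$.

\subsection{Implementation}\label{Subsec:Implement}

We use the following standard facts; see \cite[Chapters 2, 3, 5 and 6]{vdD} for the semi-algebraic ones.
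\begin{enumerate}
\item[(a)] (Tarski--Seidenberg.) A first-order formula over the reals is equivalent to a Boolean combination of polynomial inequalities. So a fixed formula can be evaluated in constant time.
\item[(b)] For fixed $d$ and $D$, the condition ``$x$ and $y$ lie in the same cell of $g$'' is semi-algebraic in $x$, $y$ and the coefficients of $g$.\footnote{Take a cylindrical decomposition of $\{(g,x)\mid g(x)\neq 0\}$ with the coefficients of $g$ as the first coordinates. Its fibers over $g$ are boundedly many connected sets. Two of them lie in the same cell exactly when they are joined by a chain in which, of any two consecutive sets, one meets the closure of the other. This is a first-order condition.}
\item[(c)] (Semi-algebraic choice.) If all the fibers of a semi-algebraic family are nonempty, then some semi-algebraic map selects a point from each fiber.
\item[(d)] A semi-algebraic family of sets has finite VC-dimension. So, by the Vapnik--Chervonenkis theorem \cite{VC}, there is a constant $\sigma$, depending on the family and on $r$, with the following property. With probability at least $3/4$, a sample of $\sigma$ independent uniform points of a finite set $U$ estimates the fraction of $U$ in every member of the family up to an additive error $1/r$.
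\end{enumerate}

\noindent{\bf Processing a node.} By (b), the cells of all polynomials of degree at most $D$ form a semi-algebraic family; let $\sigma$ be its constant in (d). By Theorem \ref{Thm:GK}, (b) and (c), there is a semi-algebraic map that assigns to each sequence $S$ of at most $2\sigma^2$ distinct points a nonzero polynomial $g_S$, of degree at most $D$, with at most $|S|/r$ points of $S$ in each cell.

If $|U|\leq 2\sigma^2$, take $S=U$. Otherwise, draw a sample $S$ of $\sigma$ points from $U$. With probability at least $1/2$, its points are distinct and the estimate in (d) holds, and then each cell of $g_S$ contains at most $2|U|/r$ points of $U$. We distribute $U$ among the cells by testing each point against $Z(g_S)$ and against one stored point from each cell found so far. If $S$ has a repeated point or some cell is too heavy, we draw again. This takes $O(|U|)$ tests in expectation. The polynomial $g_U=g_S$ is represented by $S$, and each child's cell by $S$ and the stored point.

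\medskip
\noindent{\bf Eliminating $\zeta$ and $\eta$.} Each test in the construction is a fixed first-order formula in $\zeta$ and the coordinates of $O(1)$ points $p_i,v_i$. By (a), its truth value is constant for all sufficiently small $\zeta>0$. This limiting value is again given by a fixed first-order formula, so it can be found in constant time, and we use it as the answer. Only finitely many tests are possible for a given $P$. Hence the algorithm behaves exactly as it would on the actual point set $P_\zeta$, for every sufficiently small $\zeta>0$.

A splitting test in a query is likewise a fixed formula, which also involves $\eta$ and the coefficients of $f$. We answer it, in constant time, with its iterated limit: first $\zeta\rightarrow 0^+$, and then $\eta\rightarrow 0^+$. For a given $f$ there are finitely many such tests. So we may choose a small $\eta$, and then a small $\zeta$, for which all the answers are correct and (\ref{Eq:Exact}) holds. Decreasing $\zeta$ does not change the tree. The analysis above therefore applies, and Theorem \ref{Thm:Construct} follows. $\Box$

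\section{Discussion}

\noindent{\bf The partite setting.} The proofs in Sections \ref{Sec:Main} and \ref{Sec:Optimal} also apply to $k$ sets $P_1,\ldots,P_k$, as considered in \cite{TY}. One moves their union, chooses a polynomial $g_j$ for each $P_j$, and applies Lemma \ref{Lemma:Split} to $g_1(x_1)\cdots g_k(x_k)$. A set with fewer than $K$ points is partitioned into singletons, which are substituted into the relation. Since each defining polynomial is treated separately, $s\Delta$ can be replaced with the sum of their degrees. In this form, Theorem \ref{Thm:Optimal} matches the lower bound of Tidor and Yu in both $\eps$ and the total degree.

\medskip
\noindent{\bf An open problem.} The algorithm of Section \ref{Sec:Algo} loses a constant factor at each level of the tree, which accounts for the $\delta$ in Theorem \ref{Thm:Construct}. We do not know whether a regular partition of the optimal size $O(1/\eps^d)$ can be found in near-linear time for all $\eps$.

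\end{document}
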